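\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Salt}{\mathcal{S}_{\mathrm{alt}}}

\begin{document}

\title{Lonely alternating surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker--Kegel--McCoy attach an integer $N$ to a knot with an alternating surgery. They show that, for knots whose Alexander polynomial does not come from the standard construction, only the slopes $N-1$ and $N$ can be alternating, and they ask whether $N$ can occur alone. We show that it can. Indeed each of $\{N\}$, $\{N-1\}$ and $\{N-1,N\}$ is the set of alternating slopes of infinitely many hyperbolic knots. The knots come from binding three tangles into a book, and which slopes are alternating is a matter of graph planarity.
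\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Alternating slopes, alone and in pairs}

A rational number $r$ is an \emph{alternating slope} for a knot $K \subset S^3$ if the surgery $S^3_r(K)$ is the double branched cover of an alternating link. We write $\Salt(K)$ for the set of such slopes. Lens space surgeries are the most familiar examples.

There is a standard source of alternating slopes. An unknotting crossing in an alternating diagram gives a knot in $S^3$, by the Montesinos trick, and this knot has a whole interval of alternating slopes. The class of knots so obtained is called $\D$.

Outside $\D$, alternating slopes are scarce. A nontrivial knot with a positive alternating slope has \emph{stable coefficients} $2 \leq \rho_1 \leq \cdots \leq \rho_l$, determined by its Alexander polynomial $\Delta_K$. From these Baker--Kegel--McCoy \cite{BKM} form the integer
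\begin{equation}
\label{eq:N}
N = \sum_{i=1}^l \rho_i^2 + \max_{1 \leq j \leq l} \Big( \rho_j - \sum_{i<j} \rho_i \Big).
\end{equation}
They prove that $\Salt(K) \subseteq \{N-1,N\}$ whenever $\Delta_K$ is not the Alexander polynomial of a knot in $\D$, and they conjecture the same inclusion for all $K \notin \D$. By computer they find $12$ knots with $\Salt(K) = \{N-1\}$, and $14$ with $\Salt(K) = \{N-1,N\}$. One possibility is left over, and they ask whether it occurs \cite[question 1.11]{BKM}: is there a knot with $\Salt(K) = \{N\}$?

In this paper we answer that question.

\begin{thm}
\label{thm:example}
There is a hyperbolic knot $K \subset S^3$ with stable coefficients $(2,3,5,5,8,11)$, so that $N = 250$, whose only alternating slope is $250$.
\end{thm}

This knot is the first of an infinite family, and the same construction produces the other two patterns.

\begin{thm}
\label{thm:main}
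Each of $\{N\}$, $\{N-1\}$ and $\{N-1,N\}$ equals $\Salt(K)$ for infinitely many hyperbolic knots $K \subset S^3$.
\end{thm}

So the inclusion of Baker--Kegel--McCoy is the whole truth about which patterns occur, even if finitely many knots are discarded. Our proofs do not use a computer. We make no claim about their conjecture, with which all our examples are consistent.

\subsection{A book with three leaves}
\label{sec:example}

Let us describe the knot of theorem \ref{thm:example}. Figure \ref{fig:leaves} shows three graphs, each drawn in a disc and meeting the boundary in vertices $a,b,c$. Each is the Tait graph of a three-string tangle. One edge $e$ is marked.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[dot/.style={circle, fill=black, inner sep=1.5pt}]
\foreach \sh/\lab in {0/A, 4.2/B, 8.4/{C'_1}} {
\begin{scope}[xshift=\sh cm]
\draw[gray] (0,0) circle (1.4);
\node[dot, label=above:{$a$}] at (90:1.4) {};
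\node[dot, label=left:{$b$}] at (210:1.4) {};
\node[dot, label=right:{$c$}] at (330:1.4) {};
\node at (0,-1.85) {$\lab$};
\end{scope}}
\draw[thick] (90:1.4) -- (0,0) -- (210:1.4) (0,0) -- (330:1.4);
\node[dot, label=below:{$p$}] at (0,0) {};
\node[dot, label=right:{$s$}] at (0,0.7) {};
\begin{scope}[xshift=4.2cm]
\draw[thick] (90:1.4) -- (0,0) -- (210:1.4) (0,0) -- (330:1.4);
\node[dot, label=below:{$q$}] at (0,0) {};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw[thick] (90:1.4) -- (-0.2,0.4);
\draw[thick] (-0.2,0.4) to[bend left=15] (210:1.4);
\draw[thick] (-0.2,0.4) to[bend right=15] (210:1.4);
\draw[thick] (210:1.4) -- (0.2,-0.6) -- (330:1.4);
\draw[thick, dashed, red] (-0.2,0.4) -- node[right] {$e$} (0.2,-0.6);
\node[dot, label=right:{$x_1$}] at (-0.2,0.4) {};
\node[dot, label=below:{$y$}] at (0.2,-0.6) {};
\end{scope}
\end{tikzpicture}
\caption{The three leaves for the knot of theorem \ref{thm:example}.}
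\label{fig:leaves}
\end{center}
\end{figure}

There is no room for three such tangles in a link diagram. But the double branched cover of each is bounded by two pairs of pants, so the three covers can be glued in a cycle, like the leaves of a book. Changing the crossing at $e$ performs Dehn surgery on a knot $K$ in the resulting manifold.

If $e$ has the opposite sign to the other edges, then the third tangle simplifies, and the book is $S^3$. If $e$ is deleted, the third graph retreats to the sides of its disc, where it can be absorbed into a neighbouring leaf. Two leaves remain, and the book is the double branched cover of an alternating link with $12$ crossings and determinant $250$.

If $e$ is contracted we obtain the surgery of slope $249$. Now every leaf has a vertex joined to all of $a,b,c$, so the whole graph contains a subdivided $K_{3,3}$. The changemaker theorem lets us recover this graph, up to $2$-isomorphism, from $\Delta_K$. As it is not planar, the slope $249$ is not alternating.

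\subsection{Changemakers, lashings and tongues}

The obstruction we use is due to Greene \cite{Gr14, Gr15}. It builds on the sharp $4$-manifolds of Ozsv\'{a}th--Szab\'{o} \cite{OS05}, and was extended by Gibbons \cite{Gi15} and McCoy \cite{Mc17}. That planarity can be read off from a lattice is also a theorem of Greene \cite{Gr13}. The combination of these tools is the method of \cite{BKM}.

The construction closest to ours is the \emph{lashing} of Baker--Luecke \cite{BL20}, which gave the first asymmetric L-space knots. The idea of placing a knot in a thickened pair of pants, so that a surgery on it becomes a surgery on the three boundary curves, is theirs. The $14$ examples mentioned above are lashings, and Baker--Kegel--McCoy suggest looking for $\Salt(K) = \{N\}$ among the Baker--Luecke knots. Our books may be viewed as a diagrammatic form of this idea, which keeps track of the neighbouring surgeries too. We have not tried to match our knots with particular lashings.

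The move by which we build our graphs is the \emph{tongue} move on almost alternating diagrams of the unknot, studied by Tsukamoto \cite{Ts09} and McCoy \cite{Mc17b}. We simply perform it on a third leaf.

\subsection{Structure of this paper}

Section \ref{sec:books} defines books of tangles and shows how to remove a thin leaf. Section \ref{sec:graphs} translates this into graphs and defines our three families of knots. In section \ref{sec:lattices} we compute the associated lattices and realise them by $4$-manifolds. Floer homology enters only in section \ref{sec:slopes}, where we find the alternating slopes, prove hyperbolicity, and deduce the main theorems.

\section{Books of tangles}
\label{sec:books}

\subsection{Definitions}

Let $D$ be the equatorial disc of the ball $B^3$, and $\theta$ the reflection in $D$. Fix six points on $\partial D$. They cut it into six arcs, which we call alternately \emph{shaded} and \emph{unshaded}. A \emph{tangle} is a properly embedded $1$-manifold in $B^3$ with these six endpoints, radial near the boundary. We write $\Sigma(T)$ for the double cover branched along a tangle or link $T$.

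Slitting $\partial B^3$ along the three unshaded arcs gives a pair of pants $P$. The boundary of $\Sigma(T)$ is then
\[
F = P \times \{+,-\} \, \big/ \, (u,+) \sim (\theta u, -) \text{ for } u \in \partial P.
\]
Thus $F = P^+ \cup P^-$ is a union of two pairs of pants along three curves, the \emph{binding}. The map $j(u,\pm) = (\theta u, \mp)$ is a lift of $\theta$. It reverses orientation, exchanges $P^+$ and $P^-$, and fixes the binding pointwise.

\begin{defn}
The \emph{book} $Y(T_1, \ldots, T_m)$ is obtained from $\Sigma(T_1) \sqcup \cdots \sqcup \Sigma(T_m)$ by gluing $P^+ \subset \Sigma(T_i)$ to $P^- \subset \Sigma(T_{i+1})$ via $j$, for each $i$ mod $m$.
\end{defn}

Around each binding curve the pieces fit together as $m$ wedges, so a book is a closed oriented $3$-manifold. It depends only on the isotopy classes of the $T_i$ rel boundary. When $m=2$ the whole of $F$ is glued by $j$, which gives the following.

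\begin{lem}
\label{lem:two_leaves}
$Y(T_1,T_2)$ is the double branched cover of the link $T_1 \cup_\theta T_2 \subset B^3 \cup_\theta B^3 = S^3$.
\qed
\end{lem}

\subsection{Thin tangles}

Given a tangle $T$, push each unshaded arc a little way into $D$, keeping its ends on $T$. Small neighbourhoods of the three resulting arcs are the \emph{side balls}. Each meets $T$ in a trivial two-string tangle. If $U = (U_1,U_2,U_3)$ is a triple of two-string tangles, let $T[U]$ be the result of inserting them into the side balls.

\begin{defn}
The \emph{blank} tangle $O$ consists of three arcs in $D$ parallel to the shaded arcs. A tangle is \emph{thin} if it is isotopic rel boundary to some $O[U]$.
\end{defn}

Every crossingless tangle is thin, with $U$ crossingless. Indeed the five crossingless matchings are obtained from $O$ by switching the smoothing in at most two side balls, and closed components can be moved into a side ball.

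\begin{lem}
\label{lem:thin}
There is an orientation-preserving homeomorphism $Y(T_1,T_2,O[U]) \cong Y(T_1,T_2[U])$.
\end{lem}

\begin{proof}
First consider $O$ itself. Its arcs, together with the unshaded arcs, bound a hexagon $\Omega \subset D$. The ball cut along $\Omega$ is a product $P \times I$ with $\partial P \times I$ pinched to $\partial P$. One end is the slit sphere, the other consists of the two sides of $\Omega$, and the product structure may be taken $\theta$-invariant. The cover $\Sigma(O)$ consists of two such products, with the upper side of $\Omega$ in each glued to the lower side in the other. So $\Sigma(O)$ is a pinched product whose fibres join $(u,+)$ to $(\theta u,-) = j(u,+)$.

Hence $Y(T_1,T_2,O)$ is just $Y(T_1,T_2)$ with one pair of pants thickened. There is a homeomorphism between them which, near the binding, only rescales the angular coordinate.

In any of the pieces, a side ball lifts to a solid torus, whose core is framed by the lift of $D$. The strip in $D$ swept out by pushing the unshaded arc lifts to an annulus, which joins the core to a binding curve within one wedge. So the framed core is isotopic, near the binding, to that binding curve with the framing given by $P$.

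It follows that the homeomorphism can be chosen to take the three solid tori over the side balls of $O$ to the corresponding ones for $T_2$, preserving orientation, meridians and framings. On each boundary torus it is then isotopic either to the standard identification, or to its composition with the covering involution. Both of these extend over $\Sigma(U_i)$.
\end{proof}

\section{Graphs on leaves}
\label{sec:graphs}

\subsection{Definitions}

Let $a,b,c$ be the midpoints of the shaded arcs.

\begin{defn}
A \emph{leaf} is a finite loopless graph embedded in $D$, meeting $\partial D$ precisely in the three vertices $a,b,c$, with a sign on each edge. It is \emph{thin} if it is the union of three subgraphs drawn alongside the three unshaded arcs, which meet only in $a,b,c$.
\end{defn}

A leaf determines a tangle by the usual medial construction. There is a shaded region for each vertex, and a crossing for each edge, of the type given by its sign. For leaves $A,B,C$ we write $Y(A,B,C)$ for the book of their tangles, and $A \cup B \cup C$ for their union along $a,b,c$.

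Gluing two balls by $\theta$ turns one of them over, which does not change the type of a crossing with respect to the shading. So lemmas \ref{lem:two_leaves} and \ref{lem:thin} give the following.

\begin{cor}
\label{cor:thin}
If $C$ is thin, then $A \cup B \cup C$ is a plane graph, with $A$ and $B$ in the two hemispheres and $C$ along the equator, and $Y(A,B,C)$ is the double branched cover of its medial link.
\qed
\end{cor}

If this graph is connected and all its edges are positive, the link is alternating and non-split.

We will use the Reidemeister moves in their graph form. The first removes an edge ending at a vertex of degree $1$. The second removes two edges of opposite sign bounding a bigon. The third exchanges a triangular face, whose signs are not all equal, for a tripod; each leg has the opposite sign to the side of the triangle it does not touch.

\subsection{Tongues}

A \emph{marked leaf} is a leaf with precisely one negative edge $e$, the \emph{marked edge}.

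\begin{defn}
Let $e = xy$ be the marked edge, and let $xv$ be a positive edge, with $v \neq y$, which follows $e$ around a face at $x$. The \emph{tongue at $x$ along $xv$} subdivides $xv$ by a new vertex $z$, replaces $e$ by a new marked edge $zy$, and adds a positive edge $vy$, so that $z,v,y$ bound a face.
\end{defn}

\begin{lem}
\label{lem:tongue}
A tongue does not change the isotopy class of the tangle rel boundary.
\end{lem}

\begin{proof}
By the second Reidemeister move, add two edges $vy$ of opposite sign, with the negative one cutting off a triangular face $xvy$. The sides $xv$, $xy$, $vy$ of this face have signs $+,-,-$. The third move replaces them with legs $zy$, $zv$, $zx$ of signs $-,+,+$.
\end{proof}

The tangle stays the same, but the marked crossing moves.

\subsection{The three-sphere as a book}

From now on $A$ and $B$ are the first two leaves of figure \ref{fig:leaves}. So $A$ has edges $as, sp, pb, pc$, and $B$ has edges $qa, qb, qc$, all positive. Let $C_0$ be the marked leaf with a positive edge $ab$ and a marked edge $ac$.

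\begin{lem}
\label{lem:sphere}
If $C$ is obtained from $C_0$ by a sequence of tongues, then $Y(A,B,C) \cong S^3$.
\end{lem}

\begin{proof}
By lemma \ref{lem:tongue} we may take $C = C_0$, which is thin. By corollary \ref{cor:thin} we need only show that the plane graph $A \cup B \cup C_0$ represents the unknot.

Its edges at $c$ are $cp^+, cq^+, ca^-$. Replace this tripod by the triangle $pq^+, pa^-, qa^-$, and cancel the bigon $qa^\pm$. The edges at $a$ are now $as^+, ab^+, ap^-$. Replace them by $sb^+, sp^-, bp^-$. Cancel the bigon $sp^\pm$, remove the edge $sb$, and cancel the bigon $bp^\pm$. What remains is the path $pqb$, which represents the unknot.
\end{proof}

A small ball around the crossing $e$ lifts to a solid torus in $Y(A,B,C)$.

\begin{defn}
The knot $K(C) \subset S^3$ is the core of this solid torus.
\end{defn}

Replacing the crossing by either smoothing performs an integer surgery on $K(C)$, as in \cite{Mo75}. These smoothings correspond to the deletion $C \backslash e$ and the contraction $C/e$. (We fix the orientation of $S^3$ in section \ref{sec:traces}.)

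\subsection{Three families}
\label{sec:families}

Put $x_0 = a$. For $k \geq 1$ obtain $C_k$ from $C_{k-1}$ by a tongue at $x_{k-1}$ along $x_{k-1}b$, calling the new vertex $x_k$. Then $C_k$ consists of a path $a x_1 \cdots x_k b$, together with $k$ parallel edges $bc$ and the marked edge $x_k c$.

For $k \geq 1$ obtain $C'_k$ from $C_k$ by a tongue at $c$ along the newest edge $cb$. This subdivides that edge by a vertex $y$ and doubles the edge $x_k b$. The marked edge is $x_k y$.

For $k \geq 2$ obtain $C''_k$ from $C_k$ by a tongue at $x_k$ along $x_k x_{k-1}$. This subdivides that edge by a vertex $z$ and adds an edge $x_{k-1}c$. The marked edge is $zc$.

Call a leaf \emph{thick} if some interior vertex is joined to $a,b,c$ by three paths which are otherwise disjoint. The leaves $A$ and $B$ are thick. So if $C$ is thick, then $A \cup B \cup C$ contains a subdivided $K_{3,3}$ and is not planar. The following can be read off from the descriptions above.

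\begin{lem}
\label{lem:table}
The leaves of the three families, with their deletions and contractions, are as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & $C$ & $C/e$ & $C \backslash e$ \\ \hline
$C_k$ & thick & thin & thin \\
$C'_k$ & thick & thick & thin \\
$C''_k$ & thick & thin & thick
\end{tabular}
\end{center}
The three paths start from $x_k$ (or its image) in the first two rows, and from $x_{k-1}$ in the third.
\qed
\end{lem}

For the rest of the paper $C$ is one of these leaves, $K = K(C)$, and $G = A \cup B \cup C$.

\section{Lattices and four-manifolds}
\label{sec:lattices}

\subsection{Completing squares}

Let $\Gamma$ be a connected graph with integer weights $w_f$ on its edges. On the group of functions $\phi \colon V(\Gamma) \to \Z$ modulo constants, there is a quadratic form
\[
Q_w(\phi) = \sum_{f = uv} w_f \, \big( \phi(u) - \phi(v) \big)^2 .
\]
When all weights are $1$ this is the \emph{graph lattice} $\Lambda(\Gamma)$.

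Let $Q$ be the form on $G$ with weight $-1$ on $e$, and $1$ elsewhere. To lighten notation we write $v$ for the linear function $\phi \mapsto \phi(v)$. For $A \cup B \cup C_0$, expanding both sides shows that $Q = \xi_1^2 + \cdots + \xi_5^2$, where
\[
\xi_1 = b-q, \quad \xi_2 = q-p, \quad \xi_3 = s-b, \quad \xi_4 = a-s-b+p, \quad \xi_5 = p+q-a-c.
\]
These are integral coordinates, since given $p$ we can solve in turn for $q,b,s,a,c$. Doing so, we find
\begin{equation}
\label{eq:base}
a - c = 4\xi_1 + 3\xi_2 + 2\xi_3 + 2\xi_4 + \xi_5, \qquad b-c = 3\xi_1 + 2\xi_2 + \xi_3 + \xi_4 + \xi_5.
\end{equation}

A tongue at $x$ along $xv$, with $e = xy$ and new vertex $z$, adds to $Q$ the quantity
\[
(z-x)^2 + (z-v)^2 - (z-y)^2 + (v-y)^2 - (x-v)^2 + (x-y)^2 = (z - x - v + y)^2.
\]
So each tongue adds one more square, of one more integral coordinate, and $Q$ is always the standard form on some $\Z^r$.

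\begin{defn}
Let $\sigma \in \Z^r$ be the vector such that $\sigma \cdot \phi$ is the difference of the values of $\phi$ at the ends of $e$. We choose the signs of the coordinates so that its entries are non-negative.
\end{defn}

\begin{lem}
\label{lem:sigma}
With $m^{[k]}$ denoting $k$ copies of $m$, the vector $\sigma$ is as follows.
\[
\begin{array}{c|l|l}
 & \sigma & |\sigma|^2 + 1 \\ \hline
C_k & (3k+4,\ 2k+3,\ k+2,\ k+2,\ k+1,\ 1^{[k]}) & 16k^2 + 47k + 35 \\
C'_k & (6k+5,\ 4k+4,\ 2k+3,\ 2k+3,\ 2k+1,\ 2^{[k]},\ 1) & 64k^2+124k+62 \\
C''_k & (6k+5,\ 4k+4,\ 2k+3,\ 2k+3,\ 2k+1,\ 2^{[k-1]},\ 1,\ 1) & 64k^2+124k+59
\end{array}
\]
In each case, formula \eqref{eq:N} applied to the entries of $\sigma$ greater than $1$ gives $|\sigma|^2+1$.
\end{lem}

\begin{proof}
The tongues forming $C_k$ introduce coordinates $\eta_i = x_i - x_{i-1} - b + c$, so that
\[
x_k - c = (a-c) + k(b-c) + \eta_1 + \cdots + \eta_k.
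\]
The last tongue of $C'_k$ introduces $\zeta = y - c - b + x_k$, and $x_k - y = 2(x_k - c) - (b-c) - \zeta$. The last tongue of $C''_k$ introduces $\zeta = z - x_k - x_{k-1} + c$, and $z - c = (x_k - c) + (x_{k-1}-c) + \zeta$. Substituting \eqref{eq:base} gives the table.

The maximum in \eqref{eq:N} is respectively $k+1$, $2$ and $3$. In the first two rows it is attained at $\rho_1$, and in the third at the entry $2k+1$. Each time it is one more than the number of $1$'s in $\sigma$.
\end{proof}

Raising the weight of $e$ by $1$ adds $(\sigma \cdot \phi)^2$ to $Q$, while contracting $e$ imposes $\sigma \cdot \phi = 0$. So we can identify three graph lattices.

\begin{lem}
\label{lem:three_lattices}
There are isomorphisms
\[
\Lambda(G/e) \cong \sigma^\perp \subset \Z^r, \quad
\Lambda(G \backslash e) \cong (\sigma,1)^\perp \subset \Z^{r+1}, \quad
\Lambda(G) \cong \langle (\sigma,1,0), (0,1,-1) \rangle^\perp \subset \Z^{r+2}.
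\]
\qed
\end{lem}

\subsection{Filling a book}
\label{sec:filling}

For a plane graph, the form $Q_w$ is the intersection form of a well-known $4$-manifold \cite{GL78}. We now check that the same is true for a book.

Remove from $Y(A,B,C)$ the solid tori over all the crossings, and call what remains $M$. It has a boundary torus for each edge $f$. On this torus let $\lambda_f$ be the slope whose filling deletes $f$, and $\mu_f$ the slope whose filling contracts $f$. They are lifts of shaded and unshaded arcs on the equator of the crossing ball. Orient them so that a crossing of sign $\pm$ is the filling $\lambda_f \pm \mu_f$; the sign of $\lambda_f \cdot \mu_f$ is then the same for all $f$.

For integer weights $w$, let $Y(w)$ be the filling of $M$ along the slopes $\lambda_f + w_f \mu_f$. Let $Y(\infty)$ be the filling along all the $\mu_f$. Both $Y(0)$ and $Y(\infty)$ are books of crossingless tangles. By lemmas \ref{lem:two_leaves} and \ref{lem:thin} they are double branched covers of unlinks, hence connected sums of copies of $S^1 \times S^2$. For $Y(0)$ the unlink has one component for each vertex, so $b_1(Y(0)) = |V(G)| - 1$.

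\begin{defn}
Fill $Y(\infty)$ with a boundary connected sum of copies of $S^1 \times B^3$. Attach a $2$-handle along the core of each filling torus, with framing $\lambda_f + w_f \mu_f$. The result is $X(w)$; its boundary is $Y(w)$.
\end{defn}

\begin{prop}
\label{prop:form}
We have $H_1(X(w)) = 0$. For a suitable orientation convention, independent of $w$, the intersection form of $X(w)$ is $Q_w$. The class $\phi$ runs $\pm(\phi(u) - \phi(v))$ times over the handle of the edge $uv$.
\end{prop}

\begin{proof}
By lemma \ref{lem:sphere}, $M$ is a link exterior in $S^3$. So $H_1(M)$ has rank $|E(G)|$ and is generated by the $\lambda_f$ and $\mu_f$. It follows that $H_1(X(w)) = 0$. The group $H_2(X(w))$ is the kernel of the map $\Z^{E(G)} \to H_1(Y(\infty))$ sending $f$ to $\lambda_f$.

Outside the crossing balls, each tangle lies in $D$. So $\theta$ lifts to each piece of $M$, and we take the lift which fixes the preimage of the shaded regions. On $F$ it is $(u,\pm) \mapsto (\theta u, \pm)$, which commutes with $j$. These lifts therefore form an involution of $M$, which preserves each $\lambda_f$ and reverses each $\mu_f$. Hence $H_1(M;\Q)$ is the direct sum of the span of the $\lambda_f$ and the span of the $\mu_f$, and
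\[
b_1(Y(\infty)) + b_1(Y(0)) = |E(G)|.
\]
Thus $H_2(X(w))$ has rank $|V(G)|-1$.

For a vertex $v$, let $S_v \subset M$ be the preimage of its shaded region. (If $v$ is $a$, $b$ or $c$, we take the union over the three leaves.) It is a properly embedded surface, with one boundary curve of slope $\lambda_f$ for each edge $f$ at $v$.

Away from the shaded regions, each double cover falls into two sheets. On $F$, one sheet consists of the upper half of $P^+$ and the lower half of $P^-$, and this sheet is preserved by $j$. So $\bigcup_v S_v$ divides $M$ into two parts, and we orient it as the boundary of one of them. The two curves on the torus of $f = uv$, which come from $S_u$ and $S_v$, are then oppositely oriented.

It follows that, for a suitable orientation of the edges, $\partial S_v$ is the image of the coboundary of the indicator function of $v$. So $H_2(X(w))$ contains all coboundaries. These form a primitive subgroup of $\Z^{E(G)}$ of rank $|V(G)|-1$, hence they are the whole of $H_2(X(w))$.

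When $w=0$ the surfaces $S_v$ close up in $\partial X(0)$, so the intersection form vanishes. Changing the framing of the handle $f = uv$ by $w_f$ adds $\pm w_f (\phi(u)-\phi(v))^2$ to the form, with the same sign for all $f$. We choose the orientation which makes this sign positive.
\end{proof}

\subsection{Two traces}
\label{sec:traces}

Give weight $1$ to all edges other than $e$. Write $X_{-1}$ and $X_0$ for $X(w)$ with $w_e = -1$ and $0$ respectively, and $X_\infty$ for the manifold with the handle of $e$ left off. Their boundaries are $S^3$, $Y(A,B,C \backslash e)$ and $Y(A,B,C/e)$.

Let $Z = X_{-1} \cup B^4$, a closed manifold with intersection form $\Z^r$. We regard $K$ as a knot in the oriented boundary of this $B^4$. Write $W_m$ for the trace of $m$-surgery on $K$, and put $n = |\sigma|^2 + 1$.

\begin{lem}
\label{lem:traces}
There are decompositions
\[
Z = X_\infty \cup W_{n-1}, \qquad Z \,\#\, \mathbb{CP}^2 = X_0 \cup W_n,
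\]
in which generators of the second homology of the traces are $\sigma$ and $(\sigma,1)$. The manifolds $X_\infty$ and $X_0$ have trivial $H_1$, and intersection forms $\Lambda(G/e)$ and $\Lambda(G \backslash e)$.
\end{lem}

\begin{proof}
The knot $K$ is the belt circle of the handle of $e$ in $X_{-1}$. So this handle together with $B^4$, turned upside down, is a trace of $K$. Its generator is the cocore capped off by a Seifert surface, which meets $\phi$ algebraically $\pm \sigma \cdot \phi$ times. Thus the generator is $\pm\sigma$ and the framing is $|\sigma|^2$. The exact sequence of $(X_{-1},X_\infty)$ identifies $H_2(X_\infty)$ and $H_1(X_\infty)$ with the kernel and cokernel of $\phi \mapsto \sigma \cdot \phi$. The cokernel vanishes as $\sigma$ has an entry $1$.

Next attach a $(+1)$-framed $2$-handle to $X_0$ along a meridian of the attaching circle of $e$. Sliding the handle of $e$ off it shows that the result is $X_{-1} \# \mathbb{CP}^2$, with $H_2(X_0)$ embedded as the set of vectors $(\phi, -\sigma \cdot \phi)$. The belt circle of the new handle is again $K$. So the new handle together with $B^4$ is a trace of $K$. Since $H_1(X_0) = 0$, its generator spans the orthogonal complement of $H_2(X_0)$, and is $\pm(\sigma,1)$.
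\end{proof}

In particular, contracting $e$ is $(n-1)$-surgery on $K$, and deleting $e$ is $n$-surgery.

\section{Alternating slopes}
\label{sec:slopes}

\subsection{Changemaker background}

We collect the results we need from the literature.

Let $X$ be a positive definite $4$-manifold with $H_1(X) = 0$, whose boundary $Y$ is a rational homology sphere. By \cite{OS03}, each spin$^c$ structure $\mathfrak{t}$ on $Y$ satisfies
\begin{equation}
\label{eq:d}
4 \, d(Y,\mathfrak{t}) \leq \min_{\mathfrak{s}|_Y = \mathfrak{t}} \big( c_1(\mathfrak{s})^2 - b_2(X) \big).
\end{equation}
We say $X$ is \emph{sharp} if $Y$ is an L-space and equality holds for every $\mathfrak{t}$.

For a connected plane graph with all weights $1$, the recipe of section \ref{sec:filling} gives the double cover of $B^4$ branched over a pushed-in checkerboard surface of the alternating medial link. This manifold is sharp \cite[section 3]{OS05}; see also \cite{Gr13}.

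For an L-space knot of genus $g$, normalise $\Delta_K$ to be a polynomial with constant term $1$. By \cite{OS05b} we can write
\[
\frac{\Delta_K(t)}{1-t} = \sum_{j \in S} t^j
\]
for a set $S$ of non-negative integers containing $0$. The \emph{torsion coefficients} of $K$ are then $V_i = \# \{ j \in S : j < g-i \}$, for $i \geq 0$.

\begin{thm}[Greene \cite{Gr15}, McCoy \cite{Mc17}]
\label{thm:changemaker}
Let $m$ be a positive integer, and let $X$ be sharp with boundary $-S^3_m(K)$. Then $X \cup W_m$ has intersection form $\Z^d$ for some $d$. Let $\tau \in \Z^d$ be a generator of $H_2(W_m)$, written with non-negative entries. Then $2g = m - \sum_i \tau_i$, and for $0 \leq i \leq m/2$,
\[
8 V_i = \min \big\{ |\chi|^2 - d \; : \; \chi \in (1+2\Z)^d, \ \chi \cdot \tau \equiv 2i - m \bmod 2m \big\}.
\]
The entries of $\tau$ greater than $1$ depend only on $\Delta_K$.
\end{thm}

These entries are the stable coefficients of $K$. In the next two theorems, $J$ is any nontrivial knot with a positive alternating slope, and $N$ is its integer \eqref{eq:N}.

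\begin{thm}[Greene \cite{Gr14, Gr15}, Gibbons \cite{Gi15}, McCoy \cite{Mc17}]
\label{thm:obstruction}
Let $\sigma$ be the vector of squared length $N-1$ consisting of the stable coefficients of $J$ and some $1$'s. If $N-1$, $N$ or $N - \frac{1}{2}$ is an alternating slope of $J$, then respectively
\[
\sigma^\perp, \qquad (\sigma,1)^\perp \qquad \text{or} \qquad \langle (\sigma,1,0), (0,1,-1) \rangle^\perp
\]
is isomorphic to the lattice of a connected planar graph.
\end{thm}

\begin{thm}[Baker--Kegel--McCoy {\cite[theorem 1.2]{BKM}}]\
\label{thm:BKM}
\begin{enumerate}
\item Every alternating slope of $J$ is at least $N-1$.
\item If $J \in \D$, then every rational number in $[N-1,N]$ is an alternating slope.
\item If no knot in $\D$ has Alexander polynomial $\Delta_J$, then $\Salt(J) \subseteq \{N-1,N\}$.
\end{enumerate}
\end{thm}

\begin{thm}[Greene {\cite[theorem 3.8]{Gr13}}]
\label{thm:torelli}
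Connected loopless graphs with isomorphic lattices are $2$-isomorphic. In particular, if one is planar then so is the other.
\end{thm}

\subsection{Planarity decides}

We return to our knot $K = K(C)$.

\begin{prop}
\label{prop:stable}
If $C/e$ is thin, then $n-1 \in \Salt(K)$ and $X_\infty$ is sharp. If $C \backslash e$ is thin, then $n \in \Salt(K)$ and $X_0$ is sharp. The stable coefficients of $K$ are the entries of $\sigma$ greater than $1$, and $N = n$.
\end{prop}

\begin{proof}
Suppose $C \backslash e$ is thin; the other case is identical. By corollary \ref{cor:thin}, $\partial X_0$ is the double branched cover of the alternating medial link of the plane graph $G \backslash e$. So $n$ is an alternating slope.

That identification preserves orientation. Hence $\partial X_0$ also bounds the sharp manifold of this plane graph, which has the same intersection form $\Lambda(G \backslash e)$ as $X_0$. Now sum the right side of \eqref{eq:d} over all $\mathfrak{t}$. The result depends only on the intersection lattice $\Lambda$, since spin$^c$ structures on the boundary correspond to characteristic covectors modulo $2\Lambda$. So the summed inequality is an equality for $X_0$ too, and $X_0$ is sharp.

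By lemma \ref{lem:table}, at least one of $C/e$ and $C \backslash e$ is thin. So theorem \ref{thm:changemaker} applies to one of the decompositions in lemma \ref{lem:traces}, with $\tau = \sigma$ or $(\sigma,1)$. This identifies the stable coefficients, and shows that $K$ has positive genus. Lemma \ref{lem:sigma} gives $N=n$.
\end{proof}

\begin{prop}
\label{prop:slopes}
We have $\Salt(K) \subseteq \{N-1,N\}$. The slope $N-1$ is alternating if and only if $C/e$ is thin, and $N$ is alternating if and only if $C \backslash e$ is thin.
\end{prop}

\begin{proof}
By proposition \ref{prop:stable} and lemma \ref{lem:three_lattices}, the three lattices of theorem \ref{thm:obstruction} are $\Lambda(G/e)$, $\Lambda(G \backslash e)$ and $\Lambda(G)$.

Suppose some $J \in \D$ had $\Delta_J = \Delta_K$. After reflecting $J$ if necessary, its alternating slopes are positive, and it has the same stable coefficients and the same $N$ as $K$. By theorem \ref{thm:BKM}, $N - \frac{1}{2}$ is an alternating slope of $J$. By theorems \ref{thm:obstruction} and \ref{thm:torelli}, $G$ is then planar. But $C$ is thick, a contradiction. So theorem \ref{thm:BKM} gives $\Salt(K) \subseteq \{N-1,N\}$.

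Thin leaves give alternating slopes by proposition \ref{prop:stable}. If $C/e$ is not thin then it is thick, by lemma \ref{lem:table}, so $G/e$ is not planar. Theorems \ref{thm:obstruction} and \ref{thm:torelli} then show that $N-1$ is not alternating. The same argument applies to $C \backslash e$ and $N$.
\end{proof}

This already answers the question of Baker--Kegel--McCoy.

\subsection{Hyperbolicity}

It remains to show that our knots are hyperbolic. Let $m = N$ for the families $C_k$ and $C'_k$, and $m = N-1$ for $C''_k$. So $S^3_m(K) = \Sigma(L)$, where $L$ is an alternating link with Tait graph $G \backslash e$ or $G/e$.

\begin{lem}
\label{lem:atoroidal}
The manifold $S^3_m(K)$ is irreducible and contains no embedded incompressible torus.
\end{lem}

\begin{proof}
The Tait graph is built from a wheel with four spokes on the vertices $a,b,c,p,q$. The hub is $b$ in the first two families and $c$ in the third. Each edge of the wheel is replaced by a path, possibly ending in a double edge, or by a bundle of parallel edges, possibly with one subdivided. The diagram is reduced, prime, and not that of a two-strand torus link. So $L$ is prime and hyperbolic \cite{Me84}, and $\Sigma(L)$ is irreducible \cite{KT80}.

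By Menasco \cite{Me84} (see also \cite{Th91}), an essential Conway sphere for $L$ is either \emph{visible} or \emph{hidden}. A visible one comes from a circle meeting the diagram four times, that is, from a $2$-separation of the Tait graph. As the wheel is $3$-connected, one side lies within one of the replacements above. That side is a rational tangle, so the sphere is not essential.

A hidden sphere occurs only if the diagram is obtained from that of the Borromean rings by replacing crossings with tangles. The Tait graph would then have $K_4$ among its $3$-connected components. But its only $3$-connected component is the wheel.

So $L$ is a hyperbolic link with no essential Conway sphere. By the orbifold theorem \cite{BP01} and the classification of geometric orbifolds \cite{Du88}, the double branched cover of such a link is hyperbolic, or Seifert fibred over $S^2$ with at most three exceptional fibres. A rational homology sphere of either kind contains no embedded incompressible torus.
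\end{proof}

Let $\alpha_1 > \alpha_2$ be the two largest entries of $\sigma$. They are $(3k+4,2k+3)$ or $(6k+5,4k+4)$, and in both cases they are coprime.

\begin{lem}
\label{lem:semigroup}
The three smallest elements of $S$ are $0$, $\alpha_1$ and $\alpha_1 + \alpha_2$.
\end{lem}

\begin{proof}
Put $s_1 = \alpha_1$ and $s_2 = \alpha_1 + \alpha_2$, and apply theorem \ref{thm:changemaker}. As $2g = \sum \tau_i(\tau_i - 1)$ and $\alpha_2 \geq 5$, we have $g > s_2$.

Let $j \in \{1,2\}$ and $0 \leq i \leq g$, and suppose $V_i \leq j$. A minimising vector $\chi$ has at most $j$ entries $\pm 3$, and the rest are $\pm 1$. So $|\chi \cdot \tau| \leq m - 2g + 2s_j < m$. This forces $\chi \cdot \tau = 2i-m$, and hence $i \geq g - s_j$.

Conversely, take $\chi$ to be $-3$ at the $j$ largest entries of $\tau$ and $-1$ elsewhere. This shows $V_{g-s_j} \leq j$. Thus $V_{g-s_j} \leq j < V_{g-s_j-1}$, which says that $s_j$ is the $j$th nonzero element of $S$.
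\end{proof}

\begin{prop}
\label{prop:hyperbolic}
The knot $K$ is hyperbolic.
\end{prop}

\begin{proof}
Torus knots have infinitely many lens space surgeries, so $K$ is not one of them. By Thurston \cite{Th82} it suffices to show that $K$ is not a satellite.

Suppose it is, with nontrivial companion $J$. By lemma \ref{lem:atoroidal} the companion torus compresses after $m$-surgery. Theorems of Gabai \cite{Ga89} and Scharlemann \cite{Sc90} leave two possibilities. The first is that $K$ is a cable and $m$ its cabling slope; but then $S^3_m(K)$ is reducible. The second is that the surgery turns the companion solid torus into another solid torus, and $K$ is a $0$- or $1$-bridge braid on $w \geq 2$ strands.

In the second case, by \cite{Ga90}, the braid can be written in the standard generators as
\[
(\beta_u \cdots \beta_1)(\beta_{w-1} \cdots \beta_1)^h, \qquad 0 \leq u \leq w-2.
\]
The slope $m$ is $hw \pm 1$ if $u = 0$, and otherwise it is $hw + u$ or $hw+u+1$. So $m \leq hw + w - 1$.

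Moreover $S^3_m(K) \cong S^3_{m/w^2}(J)$ \cite{Go83}, so $m/w^2$ is a positive alternating slope of $J$. Since \eqref{eq:N} is always at least $6$, theorem \ref{thm:BKM} gives $m/w^2 \geq 5$. Put $\ell = \lfloor h/w \rfloor$. Then
\[
\ell w \; \geq \; h - w + 1 \; > \; \frac{m}{w} - w \; \geq \; 4 \sqrt{m/5} \; > \; \sqrt{2m} \; \geq \; \alpha_1 + \alpha_2.
\]

The braid is the product of a positive braid and $\ell$ full twists. In the reduced Burau representation, a positive braid has entries in $\Z[t]$ and a full twist acts as $t^w$. So the Burau matrix $R$ of our braid is divisible by $t^{\ell w}$. The satellite formula and Burau's formula now give
\[
\frac{\Delta_K(t)}{1-t} = \frac{\Delta_J(t^w)}{1-t^w} \, \det(I - R) \equiv \frac{\Delta_J(t^w)}{1-t^w} \pmod{t^{\ell w}}.
\]
Hence every element of $S$ less than $\ell w$ is a multiple of $w$. By lemma \ref{lem:semigroup}, $w$ divides both $\alpha_1$ and $\alpha_2$, which are coprime. This is a contradiction.
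\end{proof}

Lemmas \ref{lem:table} and \ref{lem:sigma}, with propositions \ref{prop:stable}, \ref{prop:slopes} and \ref{prop:hyperbolic}, give our result in its explicit form.

\begin{thm}
The following knots are hyperbolic. Their stable coefficients are the entries greater than $1$ of the vectors in lemma \ref{lem:sigma}, and their alternating slopes are as shown.
\[
\begin{array}{l|l|l}
K & N & \Salt(K) \\ \hline
K(C_k), \ k \geq 1 & 16k^2+47k+35 & \{N-1,N\} \\
K(C'_k), \ k \geq 1 & 64k^2+124k+62 & \{N\} \\
K(C''_k), \ k \geq 2 & 64k^2+124k+59 & \{N-1\}
\end{array}
\]
\qed
\end{thm}

Within each family the values of $N$ are distinct, so the knots are distinct, and theorem \ref{thm:main} follows. The knot $K(C'_1)$ of section \ref{sec:example} gives theorem \ref{thm:example}.

\end{document}
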